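# Special cycles on the Drinfeld upper half plane and resultants

Claude

*Autonomous unpublished manuscript*

## Introduction.

Kudla [9] related the height pairing of special cycles on a Shimura curve to the central derivative of an Eisenstein series of genus 2. The comparison is made one place at a time. At an odd prime $p$ which ramifies in the quaternion algebra it was carried out by Kudla and Rapoport [10]. Their main theorem is a formula for the intersection number of two special cycles on the Drinfeld upper half plane, and their global results are deduced from it by $p$-adic uniformization. In this paper we give a short proof of that formula.

Let $k=\overline{\mathbb F}_p$ and $W=W(k)$, and let $O_B$ be the maximal order of the quaternion division algebra over $\mathbb Q_p$. Fix a special formal $O_B$-module $\mathbb X$ of height 4 over $k$, so that $\operatorname{End}^0_{O_B}(\mathbb X)\simeq M_2(\mathbb Q_p)$. The Drinfeld space $\mathcal M$ is the formal $W$-scheme classifying pairs $(X,\varrho)$. Here $X$ is a special formal $O_B$-module and $\varrho$ is an $O_B$-linear quasi-isogeny of height 0 from $\mathbb X$ to $X$, defined modulo $p$.

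Let $V\subset M_2(\mathbb Q_p)$ be the space of elements of trace zero. For $j,j'\in V$ we have the scalars $q(j)=j^2$ and $(j,j')=jj'+j'j$. The *special cycle* $Z(j)\subset\mathcal M$ is the locus where $\varrho j\varrho^{-1}$ lifts to an endomorphism of $X$. The intersection number is

$$
(Z(j),Z(j'))=\chi\big(\mathcal M,\ \mathcal O_{Z(j)}\otimes^{\mathbb L}\mathcal O_{Z(j')}\big),\tag{0.1}
$$

the alternating sum of the $W$-lengths of the cohomology groups of all the Tor sheaves.

**Theorem A.** *Let $j,j'\in V$ with $q(j),q(j')\in\mathbb Z_p\setminus\{0\}$ and $(j,j')\in\mathbb Z_p$. Suppose that*

$$
T=\begin{pmatrix}q(j)&\frac12(j,j')\\ \frac12(j,j')&q(j')\end{pmatrix}
$$

*is nonsingular. Let $N$ be the number of homothety classes of lattices in $\mathbb Q_p^2$ stable under both $j$ and $j'$.*

*(i) For every prime $p$,*

$$
(Z(j),Z(j'))=\operatorname{ord}(4\det T)+1-N.\tag{0.2}
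$$

*(ii) Let $p\ne2$, and let $T$ be $GL_2(\mathbb Z_p)$-equivalent to $\operatorname{diag}(\varepsilon_1p^\alpha,\varepsilon_2p^\beta)$, with $\varepsilon_i\in\mathbb Z_p^\times$ and $0\le\alpha\le\beta$. Then*

$$
N=\begin{cases}
p^{\alpha/2}+2\,\dfrac{p^{\alpha/2}-1}{p-1}&\text{if $\alpha$ is even and $\chi(\varepsilon_1)=-1$,}\\[2mm]
(\beta-\alpha+1)\,p^{\alpha/2}+2\,\dfrac{p^{\alpha/2}-1}{p-1}&\text{if $\alpha$ is even and $\chi(\varepsilon_1)=1$,}\\[2mm]
2\,\dfrac{p^{(\alpha+1)/2}-1}{p-1}&\text{if $\alpha$ is odd.}
\end{cases}\tag{0.3}
$$

*In particular, $(Z(j),Z(j'))=\alpha+\beta+1-N$ is a function $e_p(T)$ of the $GL_2(\mathbb Z_p)$-class of $T$.*

For $p\neq 2$ this is Theorem A of [10]. The proof given there determines the horizontal, vertical and embedded components of each cycle. It then shows, by glueing explicit resolutions, that (0.1) is unchanged when $j,j'$ are replaced by an orthogonal basis of their span. Finally it adds up the intersections of the components, in seven cases. The prime 2 is treated separately in the appendix to Chapter 6 of [11]. Calculations by components also occur in the unitary variants [6], [15].

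Recently He and Zhu [7] gave a different proof of a closely related formula, for odd $p$. They obtain equations for the cycles from Grothendieck–Messing theory and blow up the nodes of the special fibre of $\mathcal M$. The cycles then become Cartier divisors, which makes the change of basis much easier.

We blow down instead. An element $j\in V$ defines a vector field on the projective line, that is, a binary quadratic form. On $\mathbb P^1_W$ the divisors of two such forms have intersection number equal to the valuation of their resultant, and this resultant is $-4\det T$. The part of $\mathcal M$ where $Z(j)$ and $Z(j')$ meet is reached from $\mathbb P^1_W$ by $N-1$ blow-ups, each of which lowers the intersection number by one. This gives (0.2).

The argument applies directly to the given pair $j,j'$, so no invariance theorem is needed. It does not decompose the cycles into components, and it does not distinguish cases according to $T$ or $p$. Its only inputs are Drinfeld's representability theorem and the elementary intersection theory of regular surfaces. The three cases in (0.3) are the three initial values of a single recursion, $N\mapsto pN+2$.

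As in [10], a comparison with the known formulas for representation densities then yields the following identity. The notation is explained in section 5, where we also comment on the middle coefficient.

**Theorem B.** *For $p\ne2$ and $T$ as in Theorem A,*

$$
e_p(T)=-\frac1{p+1}\,\alpha_p'(S',-T)-\frac{2p^2}{(p+1)(p^2-1)}\,\alpha_p(S,-T)+\frac1{2(p-1)}\,\alpha_p(S'',-T).
$$

Section 1 recalls how $\mathcal M$ is built from blow-ups of the projective line. In section 2 we count the stable lattices, and in section 3 we compare a special cycle with the divisor of a vector field. Formula (0.2) is proved in section 4, where we also recover the intersection number of He and Zhu. Section 5 concerns Theorem B. The passage to Shimura curves in sections 8 and 9 of [10] is not reconsidered here.

Several ingredients are due to others. The description of $Z(j)$ as a fixed point scheme, and the local equations which result from it, are Genestier's; see [10], section 3. The tree of stable lattices appears in [10], section 2. The fact behind our recursion is in Arenas-Carmona [1], and such trees are counted in [2]. We prove what we need of these results. Following an intersection number through successive blow-ups is the classical method of Max Noether. Our contribution is to see that this method, applied to vector fields, computes (0.1).

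**Contents**

1. The Drinfeld space and models of the projective line
2. The tree of stable lattices
3. Special cycles and vector fields
4. Intersection numbers and resultants
5. Comparison with representation densities

## Notation

- $p$ is an arbitrary prime unless the contrary is stated, and $\operatorname{ord}p=1$.
- $\chi(\varepsilon)$ is the quadratic residue character of $\varepsilon\in\mathbb Z_p^\times$, for $p\ne2$.
- $U=\mathbb Q_p^2$, and $[e_1,e_2]$ is the lattice with basis $e_1,e_2$.
- $\mathcal B$ is the Bruhat–Tits tree of $PGL_2(\mathbb Q_p)$. Subtrees are nonempty and are identified with their sets of vertices.
- A vertex $[\Lambda]$ is *$j$-stable* if $j\Lambda\subset\Lambda$.
- $G^0=\{g\in GL_2(\mathbb Q_p);\ \det g\in\mathbb Z_p^\times\}$.

## §1. The Drinfeld space and models of the projective line

We recall the construction of the formal upper half plane, cf. [3], chap. I, and [13].

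For a vertex $v=[\Lambda]$, let $Y_v\simeq\mathbb P^1_W$ be the scheme of lines in $\Lambda\otimes W$. All the $Y_v$ have the same generic fibre, the projective line of $U\otimes W[1/p]$. A neighbour $w=[\Lambda']$ of $v$, with $p\Lambda\subset\Lambda'\subset\Lambda$, defines a point $x_{v,w}=\Lambda'/p\Lambda$ in the special fibre of $Y_v$. Choose a basis with $\Lambda=[e_1,e_2]$ and $\Lambda'=[e_1,pe_2]$, and write a general line as

$$
\langle e_1+te_2\rangle=\langle se_1+pe_2\rangle,\qquad st=p.\tag{1.1}
$$

Then $t$ is a coordinate on $Y_v$, and $x_{v,w}$ is the point $t=p=0$. Likewise $s$ is a coordinate on $Y_w$, and $x_{w,v}$ is the point $s=p=0$. For the edge $\Delta=\{v,w\}$, let $Y_\Delta\subset Y_v\times_WY_w$ be the closure of the curve $st=p$. It is the blow-up of $Y_v$ at $x_{v,w}$, and also the blow-up of $Y_w$ at $x_{w,v}$.

More generally, for a finite subtree $\mathcal T$, let $Y_{\mathcal T}$ be the closure of the diagonally embedded generic fibre in $\prod_{v\in\mathcal T}Y_v$. These models have the following standard properties.

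**(a)** $Y_{\mathcal T}$ is regular, and is projective and flat over $W$. Its special fibre is a reduced union of projective lines $\mathbb P_v$, $v\in\mathcal T$, with one node for each edge of $\mathcal T$. The projection to $Y_v$ is a local isomorphism at every point of $\mathbb P_v$ other than a node. The projection to $Y_\Delta$ is a local isomorphism at the node belonging to $\Delta$.

**(b)** If $v\in\mathcal T$ has a neighbour $w\notin\mathcal T$, then $x_{v,w}\in\mathbb P_v$ is not a node. We call it a *boundary point* of $Y_{\mathcal T}$. The morphism $Y_{\mathcal T\cup\{w\}}\to Y_{\mathcal T}$ is the blow-up of this point, with exceptional curve $\mathbb P_w$.

Remove the finitely many boundary points from $Y_{\mathcal T}$ and complete along the special fibre. We obtain a formal scheme $\mathcal M_{\mathcal T}$, which by (b) is open in $\mathcal M_{\mathcal T'}$ whenever $\mathcal T\subset\mathcal T'$. The union of the $\mathcal M_{\mathcal T}$ is the formal upper half plane $\hat\Omega_W$, and vertices and edges give its usual charts. A point of $\hat\Omega_W$ lies in $\mathcal M_{\mathcal T}$ exactly when every component $\mathbb P_v$ through it has $v\in\mathcal T$. An element $g\in GL_2(\mathbb Q_p)$ acts through the natural isomorphisms $Y_{\mathcal T}\to Y_{g\mathcal T}$.

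**Theorem 1.1** (Drinfeld [5]; see [3], chap. II). *Let $g\in G^0$ act on $\mathcal M$ by $(X,\varrho)\mapsto(X,\varrho g^{-1})$. For a suitable identification $\operatorname{End}^0_{O_B}(\mathbb X)=\operatorname{End}(U)$, there is a $G^0$-equivariant isomorphism $\mathcal M\simeq\hat\Omega_W$.*

We use this isomorphism to identify the two spaces.

## §2. The tree of stable lattices

Let $j,j'$ be as in Theorem A, and put $\mathbf j=\mathbb Z_pj+\mathbb Z_pj'$. Let $\mathcal T(\mathbf j)$ be the set of vertices stable under $\mathbf j$, and let $N=N(\mathbf j)$ be its cardinality.

In a suitable basis, a geodesic of length $d$ in $\mathcal B$ consists of the classes of $\Lambda_i=[e_1,p^ie_2]$, $0\le i\le d$. If $x\in\operatorname{End}(\Lambda_0)$ has lower left entry $c$ in this basis, then

$$
x\Lambda_i\subset\Lambda_i\iff p^i\mid c.\tag{2.1}
$$

**Lemma 2.1.** *$\mathcal T(\mathbf j)$ is a finite subtree of $\mathcal B$, and $N(p\mathbf j)=pN(\mathbf j)+2$.*

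*Proof.* Since $q(j)$, $q(j')$ and $(j,j')$ are integral, the $\mathbb Z_p$-span $R$ of $1,j,j',jj'$ is a ring. For any lattice $\Lambda$, the lattice $\Lambda_0=R\Lambda$ is stable. Thus $\mathcal T(\mathbf j)$ is nonempty, and it is connected by (2.1).

The algebra $R\otimes\mathbb Q_p$ is a nonzero quotient of the Clifford algebra of a nondegenerate plane, which is simple of dimension 4. Hence it equals $\operatorname{End}(U)$, and $R\supset p^n\operatorname{End}(\Lambda_0)$ for some $n$. By (2.1), all stable vertices lie within distance $n$ of $[\Lambda_0]$.

Now let $w$ be a vertex at distance $d\ge1$ from $\mathcal T(\mathbf j)$, and apply (2.1) to the geodesic from $\mathcal T(\mathbf j)$ to $w$. Since $\Lambda_1$ is not stable, the lower left entries of the elements of $\mathbf j$ generate the unit ideal. So $w$ is stable under $p\mathbf j$ if and only if $d=1$. Therefore $\mathcal T(p\mathbf j)$ consists of $\mathcal T(\mathbf j)$ and its neighbours. A subtree with $N$ vertices has $N-1$ edges, and hence $(p+1)N-2(N-1)$ outside neighbours. Adding $N$ gives $pN+2$. ∎

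*Proof of (0.3).* Put $r=\lfloor\alpha/2\rfloor$ and $\mathbf j_0=p^{-r}\mathbf j$. By Lemma 2.1,

$$
N(\mathbf j)=p^rN(\mathbf j_0)+2\,\frac{p^r-1}{p-1}.\tag{2.2}
$$

The module $\mathbf j_0$ has a basis $x,y$ with $xy=-yx$, $x^2=\varepsilon_1p^{\alpha-2r}$ and $y^2=\varepsilon_2p^{\beta-2r}$.

Suppose that $\alpha$ is odd or that $\chi(\varepsilon_1)=-1$. Then $E=\mathbb Q_p(x)$ is a field with ring of integers $\mathbb Z_p[x]$. Identify $U$ with $E$, so that the $x$-stable lattices are the fractional ideals. The map $y$ is conjugate linear, so $y(u)=c\bar u$ for some $c\in E$, and $c\bar c=y^2\in\mathbb Z_p$. Thus $c$ is integral, and $y$ maps every fractional ideal into itself. It follows that $N(\mathbf j_0)$ is the ramification index of $E$. This is 1 for even $\alpha$ and 2 for odd $\alpha$.

Suppose that $\alpha$ is even and $\chi(\varepsilon_1)=1$. Then $\mathbb Z_p[x]\simeq\mathbb Z_p\times\mathbb Z_p$. In an eigenbasis for $x$, the $x$-stable vertices are the classes of $[e_1,p^ie_2]$, $i\in\mathbb Z$. We have $ye_1=ce_2$ and $ye_2=be_1$ with $bc=y^2$. The $i$-th vertex is $y$-stable exactly when $-\operatorname{ord}b\le i\le\operatorname{ord}c$. Hence $N(\mathbf j_0)=\beta-\alpha+1$.

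Substituting these values in (2.2) gives (0.3). ∎

## §3. Special cycles and vector fields

In this section we fix $j\in V$ with $q(j)\in\mathbb Z_p\setminus\{0\}$. The tangent space to the projective line at a line $\ell$ is $\operatorname{Hom}(\ell,U/\ell)$, so $j$ defines a nonzero vector field $\theta_j$ on the common generic fibre of our models. In the coordinate $t$ of (1.1),

$$
\theta_j=Q_j(t)\,\partial_t,\qquad Q_j(t)=c-2at-bt^2,\qquad\text{for } j=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.\tag{3.1}
$$

Outside its finitely many nodes, $Y_{\mathcal T}$ is smooth over $W$, and $\theta_j$ is a rational section of the relative tangent bundle. The divisor of this section extends uniquely to a divisor $D_{\mathcal T}(j)$ on the regular surface $Y_{\mathcal T}$.

If $v$ is $j$-stable, then $\theta_j$ is regular on $Y_v$, and $D_v(j)$ is the scheme of lines $\ell$ with $j\ell\subset\ell$. By (a), the divisor $D_{\mathcal T}(j)$ is therefore effective when all vertices of $\mathcal T$ are $j$-stable.

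**Lemma 3.1.** *For the blow-up $\pi:Y_{\mathcal T\cup\{w\}}\to Y_{\mathcal T}$ of a boundary point $x_{v,w}$,*

$$
D_{\mathcal T\cup\{w\}}(j)=\pi^*D_{\mathcal T}(j)-\mathbb P_w.
$$

*Proof.* Only the coefficient of $\mathbb P_w$ is in question. Near $x_{v,w}$ the divisor $D_{\mathcal T}(j)$ is that of the function $Q_j(t)$. At the generic point of $\mathbb P_w$, the element $p$ is a uniformizer and $t/p$ is a relative coordinate. The tangent bundle is generated there by $p\,\partial_t$, so $D_{\mathcal T\cup\{w\}}(j)$ is locally the divisor of $Q_j(t)/p$. ∎

The next proposition expresses Genestier's equations in terms of $\theta_j$.

**Proposition 3.2.** *(i) If $Z(j)$ meets $\mathbb P_v$, then $v$ is $j$-stable.*

*(ii) Let $\mathcal T$ be a finite subtree whose vertices are $j$-stable, and let $\mathcal I$ be the ideal sheaf of the reduced set of nodes of $Y_{\mathcal T}$. On $\mathcal M_{\mathcal T}$, the ideal sheaf of $Z(j)$ is $\mathcal I\cdot\mathcal O(-D_{\mathcal T}(j))$.*

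*Proof.* Put $g=j$ if $q(j)$ is a unit, and $g=1+j$ otherwise. Since $\det j=-q(j)$ and $\det(1+j)=1-q(j)$, we have $g\in G^0$. By Cayley–Hamilton, $\mathbb Z_p[g,g^{-1}]=\mathbb Z_p[j]$. Lifts of endomorphisms are unique by rigidity. Hence, for a point $(X,\varrho)$ over any base, $\varrho j\varrho^{-1}$ lifts to an endomorphism of $X$ if and only if $\varrho g\varrho^{-1}$ lifts to an automorphism. The latter condition says that $(X,\varrho g^{-1})\simeq(X,\varrho)$. Thus $Z(j)$ is the fixed point scheme of $g$.

(i) The element $g$ permutes the one or two components through a fixed point. As $\det g$ is a unit, $g$ moves each vertex an even distance, so it cannot exchange two neighbours. It therefore fixes $v=[\Lambda]$. Taking determinants gives $g\Lambda=\Lambda$, and so $j\Lambda\subset\Lambda$.

(ii) For $v\in\mathcal T$, the element $g$ acts on $Y_v$. Its fixed point scheme is $D_v(j)$, because $g\ell=\ell$ is equivalent to $j\ell\subset\ell$. This proves the assertion away from the nodes.

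At the node of an edge $\Delta=\{v,w\}$ we use the coordinates (1.1). By (2.1), we have $c=pc_0$ with $c_0\in\mathbb Z_p$, and (3.1) becomes

$$
\theta_j=f\cdot t\,\partial_t=-f\cdot s\,\partial_s,\qquad f=c_0s-2a-bt.\tag{3.2}
$$

On a punctured neighbourhood of the node, $t\partial_t=-s\partial_s$ generates the relative tangent bundle. So $f$ is a local equation of $D_{\mathcal T}(j)$. On the other hand, the embedding $Y_\Delta\subset Y_v\times_WY_w$ is $g$-equivariant. The fixed point scheme in $Y_\Delta$ is therefore cut out by the equations of $D_v(j)$ and $D_w(j)$. By (3.2) these are $tf$ and $sf$, and $(s,t)$ is the ideal of the node. ∎

## §4. Intersection numbers and resultants

We first recall the rules of intersection theory on one of the surfaces $Y=Y_{\mathcal T}$, cf. [4] and [12], chap. 9. Let $\mathcal F,\mathcal G$ be coherent sheaves of generic rank zero whose supports meet only in the special fibre. Then $\chi(Y,\mathcal F\otimes^{\mathbb L}\mathcal G)$ is defined and is additive in exact sequences. Moreover,

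$$
\chi(Y,\mathcal F\otimes^{\mathbb L}\mathcal G)=0\qquad\text{if $\mathcal F$ has finite length.}\tag{4.1}
$$

Indeed, if $\mathcal F$ is the residue field at a closed point $y$, this number is the alternating sum of the ranks in a finite free resolution of $\mathcal G_y$. That sum is the generic rank of $\mathcal G$.

For closed subschemes we write $(C,C')=\chi(Y,\mathcal O_C\otimes^{\mathbb L}\mathcal O_{C'})$. By (4.1) and dévissage, on effective divisors this is the usual bilinear intersection pairing. Common vertical components are allowed. For the blow-up $\pi$ of a closed point, with exceptional curve $E$, one has

$$
(\pi^*C,\pi^*C')=(C,C'),\qquad(\pi^*C,E)=0,\qquad(E,E)=-1.\tag{4.2}
$$

From now on $j,j'$ are as in Theorem A.

**Lemma 4.1.** *Let $v\in\mathcal T(\mathbf j)$. The divisors $D_v(j)$ and $D_v(j')$ on $Y_v$ are disjoint in the generic fibre, and*

$$
(D_v(j),D_v(j'))=\operatorname{ord}(4\det T).
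$$

*Proof.* In the notation of (3.1), $q(j)=a^2+bc$ and $(j,j')=2aa'+bc'+b'c$. The resultant of $Q_j$ and $Q_{j'}$, viewed as binary quadratic forms, is

$$
(bc'-b'c)^2-4(a'b-ab')(a'c-ac')=(j,j')^2-4q(j)q(j')=-4\det T.
$$

It is nonzero, which gives the first assertion.

It remains to recall why $(\operatorname{div}Q,\operatorname{div}Q')=\operatorname{ord}\operatorname{Res}(Q,Q')$ for binary quadratic forms over $W$ with nonzero resultant. Multiplying $Q$ by $p$ adds the special fibre to its divisor and increases both sides by 2. So we may assume that $Q\not\equiv0\bmod p$. After a change of coordinates over $W$, the leading coefficient of $Q$ is a unit. Then $\operatorname{div}Q=\operatorname{Spec}A$, where $A=W[t]/(Q)$ is free of rank 2 over $W$. Multiplication by $Q'$ on $A$ has determinant $\operatorname{Res}(Q,Q')$, up to a unit. It is therefore injective, with cokernel of length $\operatorname{ord}\operatorname{Res}(Q,Q')$. ∎

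*Proof of Theorem A.* Since (0.3) was proved in section 2, only (0.2) remains. Put $\mathcal T=\mathcal T(\mathbf j)$, $Y=Y_{\mathcal T}$, $D=D_{\mathcal T}(j)$ and $D'=D_{\mathcal T}(j')$.

Starting from one vertex of $\mathcal T$, adjoin the other $N-1$ vertices one at a time, keeping a subtree at each stage. By Lemma 3.1, each step replaces the divisors $C,C'$ of the two vector fields by $\pi^*C-E$ and $\pi^*C'-E$. By (4.2),

$$
(\pi^*C-E,\ \pi^*C'-E)=(C,C')-1.
$$

Together with Lemma 4.1 this gives

$$
(D,D')=\operatorname{ord}(4\det T)-(N-1).\tag{4.3}
$$

Let $Z,Z'\subset Y$ be defined by the ideals $\mathcal I\cdot\mathcal O(-D)$ and $\mathcal I\cdot\mathcal O(-D')$. The surjections $\mathcal O_Z\to\mathcal O_D$ and $\mathcal O_{Z'}\to\mathcal O_{D'}$ have kernels of finite length. By (4.1),

$$
(Z,Z')=(D,D').\tag{4.4}
$$

By Proposition 3.2(ii), $Z$ and $Z'$ induce $Z(j)$ and $Z(j')$ on $\mathcal M_{\mathcal T}$. We check that both intersections are supported in $\mathcal M_{\mathcal T}$. For $Z(j)\cap Z(j')\subset\mathcal M$ this is Proposition 3.2(i). The intersection $Z\cap Z'\subset Y$ lies in the special fibre by Lemma 4.1, so we need only exclude the boundary points. By (3.1), a boundary point $x_{v,w}$ lies on $Z$ if and only if $p\mid c$. By (2.1), this means that $w$ is $j$-stable. The same holds for $Z'$ and $j'$. Since $w\notin\mathcal T$, the point does not lie on both.

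The sheaves $\mathcal Tor_i(\mathcal O_Z,\mathcal O_{Z'})$ are thus killed by a power of $p$, and their supports are proper over $k$ and contained in $\mathcal M_{\mathcal T}$. Since completion is flat, they coincide with the sheaves $\mathcal Tor_i(\mathcal O_{Z(j)},\mathcal O_{Z(j')})$. Hence (0.1) is defined and equals $(Z,Z')$. Now (4.3) and (4.4) give (0.2). ∎

The same calculation gives the number studied by He and Zhu.

**Corollary 4.2.** *On the blow-up of $\mathcal M$ at all its nodes, the inverse images of $Z(j)$ and $Z(j')$ have intersection number $\operatorname{ord}(4\det T)+2-2N$.*

*Proof.* As above, we may calculate on the blow-up $\sigma$ of $Y$ at its $N-1$ nodes. Let $F$ be the sum of the exceptional curves. The inverse images of $Z$ and $Z'$ are the divisors $\sigma^*D+F$ and $\sigma^*D'+F$. By (4.2) their intersection number is $(D,D')-(N-1)$, and we apply (4.3). ∎

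For odd $p$ this is the value given by Theorem 1.2.1(i) and Lemma 2.4.1 of [7].

## §5. Comparison with representation densities

Let $p\ne2$. For nonsingular symmetric matrices $M$ and $T$ over $\mathbb Z_p$, of sizes $m$ and 2, put

$$
\alpha_p(M,T)=\lim_{n\to\infty}p^{-n(2m-3)}\,\#\{x\in M_{m,2}(\mathbb Z/p^n);\ {}^txMx\equiv T \bmod p^n\}.
$$

The density $\alpha_p(\operatorname{diag}(M,1_r,-1_r),T)$ is a rational function of $p^{-r}$. We write $\alpha'_p(M,T)$ for the derivative of this function at the argument 1. Fix a unit $\eta$ with $\chi(\eta)=-1$, and let

$$
S=-\operatorname{diag}(1,1,-1),\qquad S'=-\operatorname{diag}(\eta,p,-\eta p),\qquad S''=-\operatorname{diag}(1,p,-p).
$$

Let $T$ be as in Theorem A(ii), and let $N$ be the right side of (0.3). We quote three evaluations, which are also the analytic input of [10]. The first is due to Kitaoka [8], the second to Yang [16], section 8, and the third to Myers [14] and Yang, loc. cit.:

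$$
\begin{aligned}
\alpha_p(S,-T)&=(1-p^{-2})\,N,\\
\alpha_p(S'',-T)&=2(p-1)(N-1),\\
\alpha'_p(S',-T)&=-(p+1)(\alpha+\beta+2)+2pN.
\end{aligned}\tag{5.1}
$$

*Proof of Theorem B.* By (5.1), the right side of the identity is

$$
\Big(\alpha+\beta+2-\frac{2p}{p+1}N\Big)-\frac2{p+1}N+(N-1)=\alpha+\beta+1-N.
$$

This equals $e_p(T)$ by Theorem A. ∎

**Remark 5.1.** In the arXiv version of [10], the coefficient of $\alpha_p(S,-T)$ in Theorem B is printed as $2p^2/(p+1)$. This has to be corrected as above. Indeed, for unimodular $T$ we have $e_p(T)=0$, and the three quantities in (5.1) are $1-p^{-2}$, $0$ and $-2$. Given the coefficient of the derivative, these values force the middle coefficient to be $-2p^2/\big((p+1)(p^2-1)\big)$.
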